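\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}

\begin{document}

\title[A Greedy Proof of Naslund's Bound]{A Greedy Proof of Naslund's Bound
for the Erd\H{o}s-Ginzburg-Ziv Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Erd\H{o}s-Ginzburg-Ziv constant $\s(\F_p^n)$ is the least length that
forces a sequence in $\F_p^n$ to have $p$ terms with sum zero. For odd primes
$p$, Naslund used the partition rank to prove that
$\s(\F_p^n)\leq(p-1)2^p(pJ(p))^n$, with an explicit $J(p)<0.92$, along with a
similar bound for sets. We give a short, self-contained proof of both bounds,
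with smaller constants. It shows that a greedy procedure splits every sequence
in $\F_p^n$ into at most $2(pJ(p))^n$ parts, each symmetric about one of its
own terms, and hence that
\[
\s(\F_p^n)\leq 2(p-1)(pJ(p))^n+1.
\]
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite abelian group of exponent $k$. Every long enough sequence
in $G$ has $k$ terms with sum zero, and the least length that guarantees this
is the Erd\H{o}s-Ginzburg-Ziv constant $\s(G)$. The values
\[
\s(\Z/k\Z)=2k-1\qquad\text{and}\qquad\s\left((\Z/k\Z)^2\right)=4k-3
\]
are due to Erd\H{o}s, Ginzburg and Ziv \cite{EGZ} and to Reiher \cite{Reiher},
respectively. In dimension $n$, Harborth \cite{Harborth} obtained the upper
bound $(k-1)k^n+1$ from the pigeonhole principle.

From now on $p$ is an odd prime, and
\[
J(p)=\frac1p\min_{0<x<1}\frac{1-x^p}{1-x}\,x^{-\frac{p-1}{3}},
\]
a number between $0.84$ and $0.92$. In 2017, Naslund \cite[Theorem 1]{Naslund}
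proved that
\begin{equation}\label{eq:Naslund}
|A|\leq(2^p-p-2)(pJ(p))^n\qquad\text{and}\qquad
\s(\F_p^n)\leq(p-1)2^p(pJ(p))^n,
\end{equation}
where $A\subset\F_p^n$ is any set without $p$ distinct elements of sum zero.
For $p=3$ this is the cap set bound, which Ellenberg and Gijswijt \cite{EG}
obtained with the method of Croot, Lev and Pach \cite{CLP}. Fox and Sauermann
\cite{FS} lowered the two leading constants in (\ref{eq:Naslund}) to $3$ and
$2p$. The base of the exponential was then reduced by Sauermann
\cite{Sauermann} and by Sauermann and Zakharov \cite{SZ}, and recently Han and
Zhang \cite{HZ} proved that
\begin{equation}\label{eq:HZ}
\s\left((\Z/k\Z)^n\right)\leq(k-1)\binom{2n}{n}+1.
\end{equation}
For $k=p\geq5$ this is much stronger than (\ref{eq:Naslund}), and we do not
improve on it. Our purpose is to give a simpler proof of (\ref{eq:Naslund})
that treats all odd primes at once. We prove it in the following form:

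\begin{thm}\label{thm:main}
Let $p$ be an odd prime. If no $p$ distinct elements of $A\subset\F_p^n$ have
sum zero, then
\[
|A|\leq2(p-2)(pJ(p))^n.
\]
Moreover,
\[
\s(\F_p^n)\leq2(p-1)(pJ(p))^n+1.
\]
\end{thm}

Since $2(p-2)\leq2^p-p-2$ and $2(p-1)+1\leq(p-1)2^p$ for $p\geq3$, Theorem
\ref{thm:main} gives both bounds in (\ref{eq:Naslund}) for every $n$.

\subsection{Symmetric Multisets}
We regard sequences as multisets. Call a multiset $T$ in $\F_p^n$
\emph{symmetric} if, for some $a\in T$, the reflection $x\mapsto2a-x$ preserves
$T$ together with its multiplicities. Note that the center $a$ must belong to
$T$. Theorem \ref{thm:main} comes from a statement about arbitrary multisets,
in which zero sums play no part.

\begin{thm}\label{thm:partition}
Every finite multiset in $\F_p^n$ can be partitioned into at most $2(pJ(p))^n$
symmetric multisets.
\end{thm}

Two ingredients of the proof are borrowed. The first is the observation that a
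point $a$ and $\frac{p-1}{2}$ pairs with midpoint $a$ add up to zero. This is
\cite[Lemma 5]{FS}, and Fox and Sauermann point to a related argument of Alon
\cite{Alon}. The second is Petrov's proof of the cap set bound \cite{Petrov},
which builds on Olson's use of the group algebra \cite{Olson}. Lemma
\ref{lem:cube} below is Petrov's, and Lemma \ref{lem:ordered} is proved by his
argument with ``leaders'' and ``outsiders'', applied under a weaker hypothesis.
Orderings are used to similar effect in the slice rank bounds of Sawin and Tao
\cite{ST}. What we add is the greedy partition. Its centers may contain
three-term progressions, but none in which the midpoint was chosen first, and
this turns out to be all that Petrov's argument requires.

Any proof of (\ref{eq:Naslund}) has to establish the cap set bound, and must
also arrange for the $p$ summands to be distinct. For the latter, Naslund uses
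the partition rank and an indicator function built from the symmetric group.
Fox and Sauermann intersect with a random hyperplane, delete a point from each
surviving progression, and quote \cite{EG}; they reach sequences by adding a
coordinate. Han and Zhang, who also work in the group algebra, construct $2p-1$
blocks with nested affine hulls and matching moments, and combine them through
an identity for the $p$th elementary symmetric polynomial. (Their argument can
be adapted to give (\ref{eq:Naslund}) for $p=3$, although (\ref{eq:HZ}) itself
does not.) Here a single greedy step takes the place of these devices, for sets
and sequences alike. We use no rank of a matrix or tensor, no averaging and no
symmetric function identity, and we quote no earlier result.

\subsection*{Outline:}
Section \ref{sec:reduction} deduces Theorem \ref{thm:main} from Theorem
\ref{thm:partition}. Section \ref{sec:algebra} contains the two algebraic
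lemmas, and section \ref{sec:greedy} proves Theorem \ref{thm:partition}.

\section{Reduction to Symmetric Multisets}\label{sec:reduction}

\begin{proof}[Proof that Theorem \ref{thm:partition} implies Theorem
\ref{thm:main}]
Since $p$ is odd, the reflection $x\mapsto2a-x$ fixes only $a$. A symmetric
multiset $T$ with center $a$ therefore consists of one or more copies of $a$
and some pairs $\{a+d,a-d\}$ with $d\neq0$. Set one copy of $a$ aside. The rest
of $T$ splits into pairs with sum $2a$, with at most one copy of $a$ left over.
If $|T|\geq p$, there are at least $\frac{p-1}{2}$ such pairs, and we obtain
$p$ terms with sum
\[
a+\frac{p-1}{2}\cdot2a=pa=0.
\]
So if a sequence has no $p$ terms with sum zero, then each of the parts given
by Theorem \ref{thm:partition} has size at most $p-1$. If the sequence is a
set, then each part has odd size, and hence size at most $p-2$. As there are at
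most $2(pJ(p))^n$ parts, both bounds follow.
\end{proof}

\section{The Group Algebra}\label{sec:algebra}

We work in the ring
\[
R=\F_p[X_1,\dots,X_n]/(X_1^p-1,\dots,X_n^p-1).
\]
The monomials $X^u=X_1^{u_1}\cdots X_n^{u_n}$, for $u\in\F_p^n$, form a basis
of $R$ and satisfy $X^uX^w=X^{u+w}$.

\begin{lem}\label{lem:cube}
There is a subspace $I\subset R$ of codimension $M\leq(pJ(p))^n$ such that the
product of any three elements of $I$ is zero.
\end{lem}

\begin{proof}
The products $(X_1-1)^{v_1}\cdots(X_n-1)^{v_n}$, for
$v\in\{0,\dots,p-1\}^n$, form a second basis of $R$. Let $I$ be the span of
those whose degree $|v|=v_1+\cdots+v_n$ exceeds $\frac{(p-1)n}{3}$. A product
of three of them has degree greater than $(p-1)n$, so it is divisible by some
$(X_i-1)^p=X_i^p-1=0$. The codimension $M$ is the number of $v$ with
$|v|\leq\frac{(p-1)n}{3}$, and so for every $0<x<1$,
\[
Mx^{\frac{(p-1)n}{3}}\leq\sum_{v\in\{0,\dots,p-1\}^n}x^{|v|}
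=\left(\frac{1-x^p}{1-x}\right)^n.
\]
The best choice of $x$ gives $M\leq(pJ(p))^n$.
\end{proof}

\begin{lem}\label{lem:ordered}
Suppose that $a_1,\dots,a_m\in\F_p^n$ satisfy
\begin{equation}\label{eq:ordered}
a_i+a_j\neq2a_k\qquad\text{whenever }i>k\text{ and }j>k,
\end{equation}
where $i=j$ is allowed. Then $m\leq2M$.
\end{lem}

\begin{proof}
In any list of vectors in $R/I$, those that are not in the span of their
predecessors are linearly independent, so there are at most $M$ of them. Apply
this to the images of the two lists
\[
X^{a_m},\dots,X^{a_1}\qquad\text{and}\qquad X^{-2a_1},\dots,X^{-2a_m}.
\]
If $m>2M$, there is an index $t$ whose vector is in the span of its
predecessors in both lists. That is, $I$ contains elements
\[
f=\sum_{i\geq t}\alpha_iX^{a_i}\qquad\text{and}\qquad
g=\sum_{k\leq t}\beta_kX^{-2a_k}
\]
with $\alpha_t=\beta_t=1$. The coefficient of $X^0$ in $f^2g$ is the sum of
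$\alpha_i\alpha_j\beta_k$ over the triples with
\[
i,j\geq t\geq k\qquad\text{and}\qquad a_i+a_j=2a_k.
\]
In such a triple, (\ref{eq:ordered}) forces one of $i,j$ to equal $k$, say
$i=k=t$. Then $a_j=a_t$, so $a_j+a_j=2a_t$, and (\ref{eq:ordered}) gives $j=t$.
The coefficient is therefore $\alpha_t^2\beta_t=1$. But $f^2g=0$ by Lemma
\ref{lem:cube}, a contradiction.
\end{proof}

\section{The Greedy Partition}\label{sec:greedy}

\begin{proof}[Proof of Theorem \ref{thm:partition}]
Let $S_1$ be the given multiset. As long as $S_k$ is non-empty, choose any
$a_k\in S_k$ and put
\[
T_k=S_k\cap(2a_k-S_k),\qquad S_{k+1}=S_k\setminus T_k.
\]
Here the multiplicity of $x$ in $T_k$ is the smaller of the multiplicities of
$x$ and $2a_k-x$ in $S_k$. Thus $T_k$ contains $a_k$ and is symmetric about it,
and the process ends with a partition of $S_1$ into symmetric multisets
$T_1,\dots,T_m$.

If $x+y=2a_k$, then $T_k$ takes from $S_k$ every copy of $x$ or every copy of
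$y$, so $x$ and $y$ cannot both occur in $S_{k+1}$. Since all later centers lie
in $S_{k+1}$, the centers satisfy (\ref{eq:ordered}). Lemmas \ref{lem:cube} and
\ref{lem:ordered} now give $m\leq2M\leq2(pJ(p))^n$.
\end{proof}

\begin{rem}
In a set with no non-trivial three-term progression, the only symmetric subsets
are single points. So Theorem \ref{thm:partition} bounds the size of such a set
by $2(pJ(p))^n$, and its base $pJ(p)$ cannot be lowered without improving the
theorem of Ellenberg and Gijswijt.
\end{rem}

\end{document}
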